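\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{hyperref}

\DeclareMathOperator{\E}{\mathbf{E}}
\DeclareMathOperator{\Law}{Law}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\nk}[1]{\|#1\|_{\kappa}}
\newcommand{\nS}[1]{\|#1\|_{\mathcal{S}}}
\newcommand{\nH}[1]{\|#1\|_{\mathcal{H}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{assumpt}{Assumption}

\title[McKean-Vlasov limit with simultaneous jumps]{A short proof of the McKean-Vlasov limit for systems with simultaneous jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
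Andreis, Dai Pra and Fischer proved propagation of chaos, in the $W_1$ distance on trajectories, for three classes of mean-field systems with simultaneous jumps. We derive all three cases, with the order $1/\sqrt N$ for the effect of the simultaneous jumps, from one stability estimate. The inequality behind this estimate also constructs the limit process. First moments of the initial data suffice, and in the neuronal model the jump rate may be any locally Lipschitz function.
\end{abstract}

\maketitle

\section{Introduction}

In a network of $N$ neurons, a spike resets one component and moves each of the others by an amount of order $1/N$. As $N$ grows, these small simultaneous jumps should average to a drift, and the components should become independent copies of a nonlinear process. This is \emph{propagation of chaos} for such systems.

The coupling method for mean-field limits is described in \cite{Sz}, and its $L^1$ version, suited to state-dependent jump rates, goes back to Graham \cite{Gr}. Particular neuronal models were treated in \cite{DGLP,FL,RT}. The general theorem is due to Andreis, Dai Pra and Fischer \cite{ADF}. It covers globally Lipschitz coefficients, drifts with a convex potential, and a neuronal model with superlinear rate. In the first case their proof runs two Gronwall arguments, each iterated over short time intervals. The second case adds a smoothing of the norm and nested fixed point arguments, and the third adds bounds on the first four moments of the rate. Among later works, \cite{Er} treats locally Lipschitz coefficients through exponential moments and Osgood's lemma, and \cite{BLW} treats monotone L\'evy-driven equations without simultaneous jumps.

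Our aim is a simpler proof of the theorem of \cite{ADF}. We insert an arbitrary process into the equation in which the simultaneous jumps have been averaged, and call the error its \emph{residual}. It\^o's formula for the square shows that two processes with small residuals and close initial values stay close. It then remains to read off the residuals of the particle system and of independent copies of the limit. The Lipschitz and convex cases become one case, with no smoothing, no subdivision of time and a single fixed point. In the neuronal model, truncating the coefficients adds one more term to the residual, and a pathwise count of spikes bounds it. One hypothesis of \cite{ADF}, on the size of the simultaneous jumps, has to be understood in the uniform sense in which it is used there; Remark~\ref{rem:I2} shows that the statement fails otherwise.

The ingredients have known origins. The averaged system and the martingale giving the order $1/\sqrt N$ come from \cite{ADF}. Lemma~\ref{lem:max} is a variant of the maximal inequalities for dissipative equations in \cite{Ic,MS}, written with an exponential weight as in \cite{Bi} and a semimartingale norm as in \cite{Em}. The count of spikes adapts an argument of Fournier and L\"ocherbach \cite[Section~2]{FL}. What we add is the reduction of the whole theorem to one estimate.

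Section~\ref{sec:model} describes the processes. Section~\ref{sec:lip} treats the first two classes of systems and Section~\ref{sec:rate} the third. Two standard facts are proved in the appendix.

\section{The particle system and its macroscopic limit}\label{sec:model}

\subsection{The microscopic dynamics}

Fix $T>0$. Let $\mathcal M^1$ be the set of probability measures on $\R^d$ with finite first moment, equipped with the $W_1$ distance $\rho$. We write $|\cdot|$ for Euclidean norms, $\langle\alpha,g\rangle\doteq\int g\,d\alpha$, and $\mu^N_W\doteq\frac1N\sum_i\delta_{W_i}$ for $W=(W_1,\dots,W_N)$. Let $\nu$ be a symmetric probability measure on $[0,1]^{\mathbb N}$, with $k$-dimensional marginals $\nu_k$. On a stochastic basis satisfying the usual conditions, take independent Brownian motions $B^i$ and Poisson random measures $\cN^i$ with intensity $dt\,du\,\nu(dh)$ on $[0,\infty)^2\times[0,1]^{\mathbb N}$. Initial conditions are $\mathcal F_0$-measurable.

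The measurable coefficients are a drift $F(x,\alpha)$, a diffusion matrix $\sigma(x,\alpha)$, a rate $\lambda(x,\alpha)\ge0$, the amplitude $\psi(x,\alpha,h_1)$ of the main jump, and the amplitude $\Theta(x,y,\alpha,h_1,h_2)$ of the collateral jump that a particle at $x$ gives to one at $y$. Put $\hat\psi\doteq\psi\,\one_{\{0<u\le\lambda(x,\alpha)\}}$ and $\hat\Theta\doteq\Theta\,\one_{\{0<u\le\lambda(x,\alpha)\}}$. The particle system is
\begin{multline}\label{eq:X}
dX^N_i=F(X^N_i,\mu^N_X)\,dt+\sigma(X^N_i,\mu^N_X)\,dB^i+\int\hat\psi(X^N_i,\mu^N_X,u,h_i)\,\cN^i(dt,du,dh)\\
+\frac1N\sum_{j\ne i}\int\hat\Theta(X^N_j,X^N_i,\mu^N_X,u,h_j,h_i)\,\cN^j(dt,du,dh),\qquad i=1,\dots,N.
\end{multline}
Solutions are c\`adl\`ag and adapted. Poisson integrals are evaluated at left limits and are required to converge absolutely.

\subsection{The macroscopic and intermediate processes}

Set
\[
\theta(x,y,\alpha)\doteq\lambda(x,\alpha)\!\int\Theta\,d\nu_2,\qquad
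q(x,y,\alpha)\doteq\lambda(x,\alpha)\!\int|\Theta|^2d\nu_2,\qquad
G(y,\alpha)\doteq\langle\alpha,\theta(\cdot,y,\alpha)\rangle .
\]
Replacing the collateral jumps by their mean leads to
\begin{equation}\label{eq:W}
dW=(F+G)(W,\alpha_t)\,dt+\sigma(W,\alpha_t)\,dB^i+\int\hat\psi(W,\alpha_t,u,h_i)\,\cN^i(dt,du,dh).
\end{equation}
The \emph{McKean-Vlasov equation} is \eqref{eq:W} with $\alpha_t=\Law(W(t))$. Given an initial law $\mu_0$, we denote by $\mu$ the law of its solution and by $\mu_t$ the time marginals. The vector $\bar X^N=(\bar X_1,\dots,\bar X_N)$ consists of the solutions driven by $(B^i,\cN^i)$ and started from i.i.d.\ variables of law $\mu_0$. The \emph{intermediate system} $Y^N$ is \eqref{eq:W} with $W=Y^N_i$ and $\alpha_t=\mu^N_Y(t)$, for $i=1,\dots,N$. We always take $Y^N(0)=X^N(0)$.

\subsection{Propagation of chaos}

As in \cite{ADF}, a sequence of random $N$-tuples is \emph{$\mu$-chaotic in $W_1$} if their laws are permutation invariant and, for each $k$, the law of the first $k$ components tends to $\mu^{\otimes k}$ in $W_1$. On trajectories the cost is the uniform distance. Define
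\[
d_T(W,W')\doteq\max_{i\le N}\E\sup_{t\le T}|W_i(t)-W'_i(t)|,\qquad
\phi_N\doteq\max_{i\le N}\E|X^N_i(0)-\bar X_i(0)|.
\]
If $X^N(0)$ is $\mu_0$-chaotic in $W_1$, Lemma~\ref{lem:init} lets us choose $\bar X^N(0)$ so that $\phi_N\to0$. The law of $(X^N_1,\dots,X^N_k)$ is within $k\,d_T(X^N,\bar X^N)$ of $\mu^{\otimes k}$, so our task is to bound $d_T$. Constants $C$ may change from line to line and do not depend on $N$.

\section{Lipschitz coefficients and a monotone drift}\label{sec:lip}

\begin{assumpt}\label{ass:lip}
\begin{itemize}
\item[(M)] $F(x,\alpha)=D(x)+b(x,\alpha)$, where $D$ is continuous and $(x-y)\cdot(D(x)-D(y))\le0$ for all $x,y$.
\item[(L)] The maps $b$, $\sigma$, $G$ and $(x,\alpha)\mapsto\hat\psi(x,\alpha,\cdot)\in L^1(du\,d\nu_1)$ are defined on $\R^d\times\mathcal M^1$ and are $L$-Lipschitz, with $L>0$, for the distance $|x-y|+\rho(\alpha,\alpha')$.
\end{itemize}
\end{assumpt}

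This contains Assumption~1 of \cite{ADF}, where $D=0$, and Assumption~3 of \cite{ADF}, where $-D$ is the gradient of a convex $C^1$ function.

\subsection{The stability estimate}

For $\kappa\ge0$ define
\begin{gather*}
\nk Z\doteq\E\Big(\int_0^Te^{-2\kappa t}|Z(t)|^2dt\Big)^{1/2},\qquad
\nS Z\doteq\E\sup_{t\le T}e^{-\kappa t}|Z(t)|+\sqrt\kappa\,\nk Z,\\
\nH K\doteq\inf\E\Big[|K(0)|+\int_0^Te^{-\kappa t}|dA|+\Big(\int_0^Te^{-2\kappa t}d\langle M\rangle\Big)^{1/2}\Big].
\end{gather*}
Square roots are taken inside the expectation. The infimum is over decompositions $K=K(0)+A+M$, where $A$ is adapted and of finite variation, $M$ is a locally square integrable martingale with continuous $\langle M\rangle$, and both start at $0$. Brackets of vectors are summed over coordinates, and $\inf\emptyset=\infty$. All three quantities satisfy the triangle inequality.

The next lemma says that a drift pointing towards the origin can be ignored. Its constant does not depend on $\kappa$, so $\nk Z$ gains a factor $\kappa^{-1/2}$.

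\begin{lemma}\label{lem:max}
There is an absolute constant $c$ such that, if $Z(t)=K(t)+\int_0^tg(s)\,ds$ with $g$ progressively measurable and $Z\cdot g\le0$, then $\nS Z\le c\,\nH K$.
\end{lemma}

\begin{proof}
We use Lenglart's inequality \cite[Proposition~IV.4.7]{RY} in the following form: for $M$ as above and $0<p\le\frac12$, both $\E\sup_{t\le T}|M(t)|^{2p}$ and $\E[M]_T^p$ are at most $3\E\langle M\rangle_T^p$.

Take a decomposition of $K$ for which the expectation defining $\nH K$ has a finite value $\ell$. Multiply $Z$, $g$, $dA$ and $dM$ by $e^{-\kappa t}$, keeping their names, so that $dZ=(g-\kappa Z)\,dt+dA+dM$. With $J\doteq\int Z(s^-)\cdot dM$, It\^o's formula gives
\[
|Z(t)|^2+2\kappa\int_0^t|Z|^2ds\le|K(0)|^2+[A+M]_t+2\int_0^tZ(s^-)\cdot dA+2J(t).
\]
Let $Q^2$ be the supremum of the left side over $[0,T]$, and let $H\doteq|K(0)|+\int_0^T|dA|+[M]_T^{1/2}$. Then $Q^2\le H^2+2QH+2\sup|J|$, so
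\begin{equation}\label{eq:Q}
Q\le3H+2\sup|J|^{1/2}.
\end{equation}
Since $\langle J\rangle_T\le Q^2\langle M\rangle_T$, Lenglart's inequality with $p=\frac12$ and $p=\frac14$ yields
\[
\E Q\le9\ell+6\E\big[Q^{1/2}\langle M\rangle_T^{1/4}\big]\le9\ell+\tfrac12\E Q+18\ell .
\]
If $\E Q<\infty$, we conclude that $\nS Z\le2\E Q\le108\,\ell$ for the original process $Z$. In general, stop when $|Z|\ge n$. Then $\langle J\rangle\le n^2\langle M\rangle$, so $\E Q<\infty$ by \eqref{eq:Q}, and we let $n\to\infty$.
\end{proof}

Let $\Phi_i(W,\alpha)(t)$ be the integral over $(0,t]$ of the right side of \eqref{eq:W}, with the term $D(W)\,dt$ omitted. Put the Brownian integral in $M$, and the drift and the uncompensated Poisson integral in $A$. Then (L) and the Cauchy-Schwarz inequality in time give
\begin{equation}\label{eq:lip}
\nH{\Phi_i(W,\alpha)-\Phi_i(W',\alpha')}\le L'\big(\nk{W-W'}+\nk{\rho(\alpha,\alpha')}\big),\qquad L'\doteq L(1+3\sqrt T).
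\end{equation}
The norm of an $N$-tuple will mean the largest norm of its components. By Minkowski's inequality, for $N$-tuples and for single processes respectively,
\begin{equation}\label{eq:mink}
\nk{\rho(\mu^N_W,\mu^N_{W'})}\le\nk{W-W'},\qquad\nk{\rho(\Law W(\cdot),\Law W'(\cdot))}\le\nk{W-W'}.
\end{equation}
From now on $\sqrt\kappa\doteq8cL'$, so that
\begin{equation}\label{eq:kappa}
2cL'\nk Z\le\tfrac14\nS Z,\qquad d_T(W,W')\le e^{\kappa T}\nS{W-W'}.
\end{equation}
The \emph{residual} of a c\`adl\`ag adapted $N$-tuple $W$ is
\[
R_i(W)\doteq W_i-W_i(0)-\int_0^\cdot D(W_i)\,ds-\Phi_i(W_i,\mu^N_W),\qquad i=1,\dots,N.
\]
Thus the intermediate system is the equation $R(Y^N)=0$.

\begin{proposition}[Stability]\label{prop:stab}
Under Assumption~\ref{ass:lip}, any two c\`adl\`ag adapted $N$-tuples satisfy
\[
\nS{W-W'}\le2c\Big(\max_i\E|W_i(0)-W_i'(0)|+\nH{R(W)}+\nH{R(W')}\Big).
\]
The same holds with $T$ replaced in the norms by a stopping time $\tau\le T$.
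\end{proposition}

\begin{proof}
Let $Z=W-W'$, and let $\delta$ be the quantity in parentheses, which we may assume finite. Apply Lemma~\ref{lem:max} to $Z_i$ with $g=D(W_i)-D(W'_i)$. By \eqref{eq:lip} and \eqref{eq:mink},
\[
\nS Z\le c\,\delta+2cL'\nk Z .
\]
These steps are valid up to any stopping time. If we also stop when $\max_i|Z_i|\ge n$, the right side is finite, and \eqref{eq:kappa} absorbs its last term. Now let $n\to\infty$.
\end{proof}

\subsection{Existence and uniqueness}

Let $\cS$ be the Banach space of c\`adl\`ag adapted processes with $\E\sup_{t\le T}|W(t)|<\infty$, with norm $\nS\cdot$.

\begin{proposition}\label{prop:exist}
Under Assumption~\ref{ass:lip} and for integrable initial conditions, the McKean-Vlasov equation has a unique solution in $\cS$, and the intermediate system has a unique solution in $\cS^N$. Both are strong solutions.
\end{proposition}

\begin{proof}
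Let $\xi$ be the initial condition. Write $\Phi(W)$ for $\Phi_i(W,\Law W(\cdot))$ in the first case and for $(\Phi_i(W_i,\mu^N_W))_{i\le N}$ in the second. By Lemma~\ref{lem:ode}, the equation $X=\xi+\Phi(W)+\int_0^\cdot D(X)\,ds$ can be solved path by path and component by component. Call its solution $\Gamma W$. Lemma~\ref{lem:max} with $g=D(\Gamma0)-D(0)$ shows that $\nS{\Gamma0}<\infty$. With $g=D(\Gamma W)-D(\Gamma W')$ and \eqref{eq:lip}--\eqref{eq:kappa}, it shows that $\nS{\Gamma W-\Gamma W'}\le\frac14\nS{W-W'}$. So $\Gamma$ has a unique fixed point. It is the limit of the iterates $\Gamma^n0$, which are non-anticipating functions of $\xi$ and the noise.
\end{proof}

The iteration also shows that the $\bar X_i$ are i.i.d., and that $Y^N$ inherits permutation invariance from $Y^N(0)$.

\subsection{Propagation of chaos}

Let $X^N$ be any solution of \eqref{eq:X} with $m_N\doteq\max_i\E|X^N_i(0)|<\infty$. We measure its collateral jumps by
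\[
\eta_N\doteq\frac1N\max_i\E\Big[\Big(\sum_{j\ne i}\int_0^Tq(X^N_j,X^N_i,\mu^N_X)\,dt\Big)^{1/2}+\int_0^T|\theta(X^N_i,X^N_i,\mu^N_X)|\,dt\Big].
\]
The following growth condition is used only to bound $\eta_N$. It holds, for example, when $\Theta$ is bounded and $\lambda$ is Lipschitz.

\begin{assumpt}\label{ass:coll}
For all $y$ and $\alpha$, after enlarging $L$ if necessary,
\[
\langle\alpha,q(\cdot,y,\alpha)\rangle^{1/2}+|\theta(y,y,\alpha)|\le L\big(1+|y|+\langle\alpha,|\cdot|\rangle\big).
\]
\end{assumpt}

\begin{proposition}\label{prop:XY}
Under Assumption~\ref{ass:lip}, $d_T(X^N,Y^N)\le C\eta_N$. If Assumption~\ref{ass:coll} also holds, then $\eta_N\le C(1+m_N)/\sqrt N$.
\end{proposition}

\begin{proof}
If $\eta_N<\infty$, or under Assumption~\ref{ass:coll}, the time integrals in $\eta_N$ are a.s.\ finite. We may then pass to the compensated measures $\tilde\cN^j$ in the last term of \eqref{eq:X}, and obtain
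\begin{equation}\label{eq:res}
R_i(X^N)=\frac1N\sum_{j\ne i}\int_0^\cdot\!\!\int\hat\Theta(X^N_j,X^N_i,\mu^N_X,u,h_j,h_i)\,d\tilde\cN^j-\frac1N\int_0^\cdot\theta(X^N_i,X^N_i,\mu^N_X)\,ds.
\end{equation}
The martingales in the sum are orthogonal, so $\nH{R(X^N)}\le\eta_N$. Proposition~\ref{prop:stab} gives the first claim.

Under Assumption~\ref{ass:coll}, formula \eqref{eq:res} gives, up to any stopping time,
\begin{equation}\label{eq:growth}
\nH{R(X^N)}\le L'N^{-1/2}\big(\sqrt T+2\nk{X^N}\big).
\end{equation}
Compare $X^N$ with the zero process, stopping when $\max_i|X^N_i|\ge n$. Since $\nH{R(0)}\le C$, Proposition~\ref{prop:stab} gives $\nS{X^N}\le C(1+m_N)+4cL'\nk{X^N}$. The last term is finite and is absorbed by \eqref{eq:kappa}. Letting $n\to\infty$, we get
\begin{equation}\label{eq:moment}
\nS{X^N}\le C(1+m_N).
\end{equation}
Finally, $\eta_N$ is at most the right side of \eqref{eq:growth} taken with $\kappa=0$.
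\end{proof}

\begin{proposition}\label{prop:Ybar}
Under Assumption~\ref{ass:lip} and for $\mu_0\in\mathcal M^1$,
\[
d_T(Y^N,\bar X^N)\le C(\phi_N+\beta_N),\qquad\text{where}\quad\beta_N\doteq\E\Big(\int_0^T\rho(\mu^N_{\bar X}(t),\mu_t)^2dt\Big)^{1/2}\longrightarrow0 .
\]
\end{proposition}

\begin{proof}
We have $R_i(\bar X^N)=\Phi_i(\bar X_i,\mu_\cdot)-\Phi_i(\bar X_i,\mu^N_{\bar X})$. Hence $\nH{R(\bar X^N)}\le L'\beta_N$ by \eqref{eq:lip}, and Proposition~\ref{prop:stab} gives the bound. Put $\rho_N(t)\doteq\rho(\mu^N_{\bar X}(t),\mu_t)$. Then $\E\sup_t\rho_N\le2\E\sup_t|\bar X_1|<\infty$, and $\E\rho_N(t)\to0$ for each $t$ by Lemma~\ref{lem:init}. By Cauchy-Schwarz and dominated convergence, $\beta_N^2\le\E\sup_t\rho_N\cdot\int_0^T\E\rho_N(t)\,dt\to0$.
\end{proof}

\begin{theorem}[Propagation of chaos]\label{thm:main}
Grant Assumption~\ref{ass:lip}. Let $X^N$ be solutions of \eqref{eq:X} with permutation invariant laws, and let $X^N(0)$ be $\mu_0$-chaotic in $W_1$, where $\mu_0\in\mathcal M^1$. Then $Y^N$ is $\mu$-chaotic in $W_1$, and
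\[
d_T(X^N,\bar X^N)\le C(\phi_N+\beta_N+\eta_N).
\]
Hence $X^N$ is $\mu$-chaotic in $W_1$ whenever $\eta_N\to0$. Under Assumption~\ref{ass:coll} this is the case, and $d_T(X^N,Y^N)\le C/\sqrt N$.
\end{theorem}

\begin{proof}
The sequence $m_N$ converges, and we may take $\phi_N\to0$. Combine Propositions~\ref{prop:XY} and~\ref{prop:Ybar}.
\end{proof}

Pairing $X^N_i$ with $Y^N_i$ shows that $d_T(X^N,Y^N)$ also bounds the expected $W_1$ distance between the two empirical measures on trajectories. The remarks below compare the theorem with the statements in \cite{ADF}.

\begin{remark}\label{rem:I2}
The proof of \cite[Proposition~3.1]{ADF} takes the two terms of $\eta_N$ to be at most $C/\sqrt N$ and $C/N$, and Theorem~\ref{thm:main} applies whenever they are. The hypothesis (I2) printed there only says that $q$ is finite at each point, which is not enough. Take $d=1$, $F=\sigma=\psi=0$, $\lambda=1$, $\nu$ the product Lebesgue measure, and $\Theta=x^4(2h_1-1)$, so that $G=0$. Take i.i.d.\ initial values with finite second and infinite fourth moment. All the printed hypotheses hold, and $Y^N$ is constant in time. With positive probability, independently of the initial values, the only main jump before $T$ is one of particle~$2$. It moves particle~$1$ by $X^N_2(0)^4(2h_2-1)/N$. So $\E|X^N_1(T)|=\infty$ for every $N\ge2$, and there is no convergence in $W_1$.
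\end{remark}

\begin{remark}
As in \cite[Corollaries~3.3 and~4.4]{ADF}, we started from a given solution $X^N$. Suppose that Assumptions~\ref{ass:lip} and~\ref{ass:coll} hold and that $\lambda$ is bounded on bounded sets. Then \eqref{eq:X} can be solved uniquely from one jump to the next, by Proposition~\ref{prop:exist} with $\lambda=0$, until it leaves any given ball. The stopped form of \eqref{eq:moment} excludes explosion. So the solution exists, is unique, and inherits permutation invariance from its initial condition.
\end{remark}

\begin{remark}
If $\sup_t\E|\bar X_1(t)|^2<\infty$, the Efron-Stein inequality gives $\operatorname{Var}\rho_N(t)\le C/N$. Then $\beta_N\le C(\sup_t\E\rho_N(t)+N^{-1/2})$, which recovers the error bound for $X^N$ in \cite{ADF}; rates for $\E\rho_N(t)$ are in \cite{FG}. The total error need not have the order $N^{-1/2}$ mentioned in \cite[Remark~3.1]{ADF}. Indeed, let $\mu_0$ be uniform on $[0,1]^d$, let $F(x,\alpha)=\rho(\alpha,\mu_0)e_1$, and let the other coefficients vanish. The limit process is constant, while each particle has speed at least of order $N^{-1/d}$.
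\end{remark}

\section{Locally Lipschitz jump rate}\label{sec:rate}

\begin{assumpt}\label{ass:neuron}
We have $F=-x$, $\sigma=0$, $\psi=U(h_1)-x$ and $\Theta=V(h_1,h_2)$, with $U$ and $V$ bounded. The rate $\lambda=\lambda(x)$ is locally Lipschitz, and $\mu_0$ has compact support.
\end{assumpt}

This is the model of \cite[Section~5]{ADF}, without the monotonicity and growth conditions imposed there on the rate. Main jumps are now called spikes, and $G(y,\alpha)=v\langle\alpha,\lambda\rangle$ with $v\doteq\int V\,d\nu_2$. Choose $r\ge1$ bounding $|U|$, $|V|$ and the norm on the support of $\mu_0$, and set
\[
f(x)\doteq(|x|-r)^+,\qquad\Lambda\doteq1+\sup_{|x|\le3r}\lambda(x),\qquad a\doteq2r\Lambda T.
\]
Let $X^N(0)$ be integrable and permutation invariant. As $f$ is $1$-Lipschitz and $f(\bar X_1(0))=0$,
\[
\varepsilon_N\doteq\E f(X^N_1(0))+N^{-1/2}\le\phi_N+N^{-1/2}.
\]

\subsection{Particle system}

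\begin{lemma}\label{lem:spikes}
Under Assumption~\ref{ass:neuron}, the systems $X^N$ and $Y^N$ have unique solutions. If $W$ is either of them, then
\[
\E\int_0^T\lambda(W_i)\,dt\le C(1+\varepsilon_N),\qquad
\E\int_0^Tf(W_i)\big(1+\lambda(W_i)\big)\one_{\{f(W_i)>2a\}}\,dt\le C\varepsilon_N .
\]
\end{lemma}

\begin{proof}
Between spikes, $W$ solves a locally Lipschitz ODE. So it is uniquely defined, with permutation invariant law, until it leaves every ball. Let $S(t)$ be the number of spikes up to time $t$ divided by $N$, and let $\hat S(t)\doteq\int_0^t\langle\mu^N_W,\lambda\rangle\,ds$ be its compensator. Put $I\doteq S$ for $X^N$ and $I\doteq\hat S$ for $Y^N$.

The drift $-x$ does not increase $f(W_i)$, a spike of $i$ resets it to zero, and the interaction adds at most $r\,dI$. Therefore
\begin{equation}\label{eq:budget}
f(W_i(t))+\sum_{s\le t:\ i\text{ spikes at }s}f(W_i(s^-))\le f(W_i(0))+rI(t).
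\end{equation}
Let $NP$ be the number of atoms of $\cN^1,\dots,\cN^N$ with $t\le T$ and $u\le\Lambda$; it is Poisson with mean $N\Lambda T$. A spike caused by any other atom has $|W_i(s^-)|>3r$, so it contributes at least $2r$ to the sum in \eqref{eq:budget}. Averaging over $i$, with $\bar f\doteq\langle\mu^N_W(0),f\rangle$, we find
\begin{equation}\label{eq:count}
2r\big(S(t)-P\big)\le\bar f+rI(t).
\end{equation}
Let $\tau$ be the minimum of $T$ and the exit time from a ball. Then $\E S(\tau)=\E I(\tau)<\infty$, and \eqref{eq:count} gives $r\E I(\tau)\le\E\bar f+a$. With \eqref{eq:budget} this excludes explosion, and the first bound follows.

Next, rewrite \eqref{eq:count} as
\[
rI(T)-a\le\bar f+2r(P-\Lambda T)+2r\big(I(T)-S(T)\big).
\]
Here $\E(P-\Lambda T)^2=\Lambda T/N$ and $\E(I(T)-S(T))^2\le\E\hat S(T)/N\le C\varepsilon_N^2$. So $H_i\doteq f(W_i(0))+rI(T)$ satisfies $\E(H_i-a)^+\le C\varepsilon_N$. By \eqref{eq:budget}, $H_i$ dominates both $\sup_tf(W_i)$ and the sum over the spikes of $i$. Since these spikes have intensity $\lambda(W_i)$, the second expectation in the lemma is at most
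\[
(T+1)\E\big[H_i\one_{\{H_i>2a\}}\big]\le2(T+1)\E(H_i-a)^+\le C\varepsilon_N.\qedhere
\]
\end{proof}

\subsection{McKean-Vlasov equation}

Let $p$ be the projection onto the ball $\mathcal B\doteq\{|x|\le2r+2a\}$. The \emph{truncated model} has $\lambda^\circ(x)\doteq\lambda(p(x))$ and $\psi^\circ\doteq U(h_1)-p(x)$, with $F$ and $\Theta$ unchanged. Both functions are bounded and Lipschitz in $x$, so this model satisfies Assumption~\ref{ass:lip}.

\begin{proposition}\label{prop:neuronMV}
Under Assumption~\ref{ass:neuron}, for $X(0)$ of law $\mu_0$, the McKean-Vlasov equation has a unique solution with $\int_0^T\E\lambda(X(t))\,dt<\infty$. It coincides with the solution for the truncated model.
\end{proposition}

\begin{proof}
A solution on an interval $[0,t_0]\subset[0,T]$ satisfies \eqref{eq:budget} and \eqref{eq:count} with $N=1$, $\bar f=0$ and $I(t)=\int_0^t\E\lambda(X)\,ds=\E S(t)$. Taking expectations in \eqref{eq:count} gives
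\begin{equation}\label{eq:confine}
f(X(t))\le rI(t)\le a,\qquad t\le t_0.
\end{equation}
So $X$ stays in $\mathcal B$ and solves the truncated equation. This proves uniqueness.

Conversely, let $X$ solve the truncated equation, and put $I(t)\doteq\int_0^t\E\lambda^\circ(X)\,ds$. Truncated jumps do not increase $f$, so $f(X(t))\le rI(t)$. If $rI(t_0)=2a$ for some $t_0\le T$, then on $[0,t_0]$ the process stays in $\mathcal B$ and solves the original equation, contradicting \eqref{eq:confine}. Hence $X$ stays in $\mathcal B$ up to time $T$ and solves the original equation.
\end{proof}

\subsection{Propagation of chaos}

\begin{theorem}\label{thm:neuron}
Grant Assumption~\ref{ass:neuron}. Then
\[
d_T(X^N,Y^N)\le C\varepsilon_N,\qquad d_T(X^N,\bar X^N)+d_T(Y^N,\bar X^N)\le C\big(\phi_N+N^{-1/2}\big).
\]
In particular, if $X^N(0)$ is $\mu_0$-chaotic in $W_1$, then $X^N$ and $Y^N$ are $\mu$-chaotic in $W_1$.
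\end{theorem}

\begin{proof}
Write $R$ and $R^\circ$ for the residuals in the original and in the truncated model. By Proposition~\ref{prop:stab} for the truncated model, it suffices to show that $\nH{R^\circ(W)}\le C\varepsilon_N$ for $W=X^N$, $Y^N$ and $\bar X^N$.

For $W=X^N$ or $Y^N$,
\[
R^\circ_i(W)-R_i(W)=\int_0^\cdot\!\!\int(\hat\psi-\hat\psi^\circ)(W_i,u,h_i)\,d\cN^i+v\int_0^\cdot\langle\mu^N_W,\lambda-\lambda^\circ\rangle\,ds .
\]
Both $\int|\hat\psi-\hat\psi^\circ|\,du\,d\nu_1$ and $|\lambda-\lambda^\circ|$ vanish on $\mathcal B$. Outside $\mathcal B$ we have $f>r+2a$, and both are at most $Cf\cdot(1+\lambda)$. By Lemma~\ref{lem:spikes}, the process displayed has expected total variation at most $C\varepsilon_N$. Moreover $R(Y^N)=0$, and $\nH{R(X^N)}\le\eta_N$ by \eqref{eq:res}. Since $q\le r^2\lambda$ and $|\theta|\le r\lambda$, the first bound of Lemma~\ref{lem:spikes} gives $\eta_N\le C\varepsilon_N$.

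Finally, $R^\circ_i(\bar X^N)=v\int_0^\cdot\langle\mu_s-\mu^N_{\bar X}(s),\lambda^\circ\rangle\,ds$ by Proposition~\ref{prop:neuronMV}. The integrand is an average of $N$ bounded, centred, independent variables, so $\nH{R^\circ(\bar X^N)}\le C/\sqrt N$.
\end{proof}

If all initial positions lie in one compact set, we may choose $r$ so that $\varepsilon_N=N^{-1/2}$. This is the rate obtained in the proof of \cite[Theorem~5.6]{ADF}.

\appendix
\section{Appendix for Sections~\ref{sec:model} and~\ref{sec:lip}}

Both lemmas are standard; for quantitative forms of the first, see \cite{HM}.

\begin{lemma}\label{lem:init}
Let $\xi=(\xi^N_1,\dots,\xi^N_N)$ be $\mu_0$-chaotic in $W_1$, with $\mu_0\in\mathcal M^1$. Then $\E\rho(\mu^N_\xi,\mu_0)\to0$. After an enlargement of $\mathcal F_0$, there are i.i.d.\ variables $\bar\xi^N_1,\dots,\bar\xi^N_N$ of law $\mu_0$ with $\max_i\E|\xi^N_i-\bar\xi^N_i|\to0$.
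\end{lemma}

\begin{proof}
For bounded continuous $g$, convergence of the two-particle marginals gives $\E\langle\mu^N_\xi-\mu_0,g\rangle^2\to0$. Let $p_n$ be the projection onto the ball of radius $n$. As $g$ ranges over the $1$-Lipschitz functions with $g(0)=0$, the functions $g\circ p_n$ form a compact set for the uniform norm, and $|g-g\circ p_n|\le(|\cdot|-n)^+$. By Kantorovich duality,
\[
\limsup_N\E\rho(\mu^N_\xi,\mu_0)\le2\langle\mu_0,(|\cdot|-n)^+\rangle,
\]
which tends to $0$ as $n\to\infty$.

Now take an independent sample $\zeta$ of law $\mu_0^{\otimes N}$. Choose $\pi$ uniformly among the permutations minimizing $\sum_i|\xi^N_i-\zeta_{\pi(i)}|$; the minimum is $N\rho(\mu^N_\xi,\mu^N_\zeta)$. Put $\bar\xi^N_i\doteq\zeta_{\pi(i)}$. The pairs $(\xi^N_i,\bar\xi^N_i)$ are exchangeable, so $\E|\xi^N_i-\bar\xi^N_i|=\E\rho(\mu^N_\xi,\mu^N_\zeta)\to0$. The vectors $\bar\xi^N$ and $\zeta$ are exchangeable and have the same empirical measure, so they have the same law.
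\end{proof}

\begin{lemma}\label{lem:ode}
Let $D$ satisfy \textup{(M)}. For each c\`adl\`ag path $k$, the equation $x=k+\int_0^\cdot D(x)\,ds$ has a unique c\`adl\`ag solution on $[0,T]$. It is a measurable and non-anticipating function of $k$.
\end{lemma}

\begin{proof}
The function $y=x-k$ must solve $y'=D(y+k)$ with $y(0)=0$. Carath\'eodory's theorem gives a local solution. By (M), $y\cdot y'\le|y|\,|D(k)|$, so $|y|\le\int_0^T|D(k)|\,ds$ and the solution is global. Also by (M), the distance between two solutions cannot increase. This gives uniqueness, hence non-anticipation. If $k_n\to k$ in the Skorohod topology, the $k_n$ are uniformly bounded and converge almost everywhere. The $y_n$ are then equi-Lipschitz, and each limit point solves the equation for $k$. So $k\mapsto y$ is continuous.
\end{proof}

\end{document}
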